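# The escaping, bounded orbit and bungee sets of a generic entire function are all connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transcendental entire function partitions the plane into its escaping set, its bounded orbit set and its bungee set. Sixsmith gave a function for which each of these sets becomes connected when the point at infinity is added. We show that all three can be connected without adding infinity, and that this holds for a generic entire function in the sense of Baire category. In particular the bungee set can be connected, which answers a question of Osborne and Sixsmith. As a step in the proof, we show that every entire function is a locally uniform limit of polynomials with connected Julia sets.

## 1. Introduction

For an entire function $f$, let $F(f)$ and $J(f)$ be the Fatou and Julia sets. The plane is partitioned into three completely invariant sets:

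$$I(f)=\{z: f^n(z)\to\infty\},\qquad BO(f)=\{z:(f^n(z))_{n\ge0}\text{ is bounded}\},$$
$$BU(f)=\mathbb C\setminus(I(f)\cup BO(f)).$$

They are the *escaping set*, the *bounded orbit set* and the *bungee set*. For transcendental $f$, we also consider the fast escaping set $A(f)\subset I(f)$ (see [RS12]) and the set $T(f)\subset BU(f)$ of points of $J(f)$ whose orbits are dense in $J(f)$.

### Previous results

Rippon and Stallard [RS11] proved that $I(f)\cup\{\infty\}$ is connected for every transcendental entire function. The best previous result on all three sets is the following.

**Theorem (Sixsmith [Six, Theorem 1.1]).** *There is a transcendental entire function $f$ such that each of $I(f)\cup\{\infty\}$, $BO(f)\cup\{\infty\}$ and $BU(f)\cup\{\infty\}$ is connected.*

Connectedness in the plane is much stronger. For instance, when $0<\lambda<1/e$, the escaping set of $\lambda e^z$ has uncountably many components, although its union with infinity is connected. The following was known about the three sets individually.

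* $I(f)$ can be connected. This happens if $f$ has a multiply connected Fatou component [RS05], and for many exponential maps [Rem10, Jar, Rem11]. Rempe [Rem24] showed that $I(\cosh)$ is even a spider's web, disproving a conjecture from [Six]. If $I(f)$ is a spider's web, however, the other two sets are disconnected. See [BR] for a survey.
* $BO(f)$ can be connected, for example when $f=\sin$ [Osb]. Osborne remarked in [Osb] that he knew no such example among the *strongly polynomial-like* functions.
* Osborne and Sixsmith [OS, Question 1] asked whether $BU(f)$ can be connected. The question is recorded as open in [Six], and as far as I know it has remained open.

### New results

Let $\mathcal E$ be the space of all entire functions with the topology of locally uniform convergence. It is completely metrizable, so its residual subsets (complements of countable unions of nowhere dense sets) are dense.

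**Theorem A.** *There is a residual subset of $\mathcal E$, consisting of transcendental functions, every member $f$ of which has the following properties.*

1. *Each of $I(f)$, $BO(f)$ and $BU(f)$ is an unbounded connected subset of $\mathbb C$.*
2. *The smaller sets $A(f)$, $BO(f)\cap J(f)$ and $T(f)$ are also connected.*
3. *Suppose that $X\subset J(f)$ has at least two points and $f^{-1}(X)\subset X$. Then $X$ is connected if and only if $X\cup\{\infty\}$ is connected.*

Part 1 strengthens Sixsmith's theorem in two ways: the point at infinity is not needed, and a single example is replaced by a residual set. It also answers the question of Osborne and Sixsmith. Our functions are strongly polynomial-like, by property (P1) below and the minimum modulus criterion of [Osb], so they supply the example missing from that paper too.

The proof uses an approximation theorem that may be of independent interest.

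**Theorem B.** *The polynomials of degree at least two with connected Julia set are dense in $\mathcal E$.*

Here is the idea. For a polynomial with connected Julia set, any two discs meeting the Julia set can be joined by an arc that is a logarithmic spiral in the Böttcher coordinate. A high iterate of this arc is still a simple arc, and it lies far from the origin. By Runge's theorem we can redefine the function there at will. Hence a generic function can perform a prescribed task along a thin strip joining any two parts of its Julia set. Every closed set that separates these two parts must cross the strip.

One of the tasks imitates a finite piece of a logarithmic tract. The use of such a tract to produce bungee points is due to Sixsmith [Six, Lemmas 2.4 and 3.2]. The use of Runge's theorem in transcendental dynamics goes back to Eremenko and Lyubich [EL87].

### Notation and standard facts

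We write $D(a,r)$ for the open disc with centre $a$ and radius $r$. It is *rational* if $a\in\mathbb Q+i\mathbb Q$ and $r\in\mathbb Q$. A compact set *surrounds* the points in the bounded components of its complement.

Besides Runge's theorem and the measurable Riemann mapping theorem, we use the following facts.

**(F1)** [Ber] If $f$ is entire and not a polynomial of degree at most one, then $J(f)$ is a nonempty perfect set and is the closure of the set of repelling periodic points. It is unbounded if $f$ is transcendental. If $X\subset\mathbb C$ has at least two points and $f^{-1}(X)\subset X$, then $J(f)\subset\overline X$, by Montel's theorem.

**(F2)** [RS05, RS12] If $f$ is transcendental, then $A(f)$ is a nonempty completely invariant subset of $I(f)$, and all its components are unbounded.

**(F3)** [Mil, §9] Let $p$ be a polynomial of degree $d\ge2$. Then $J(p)=\partial I(p)$. The Green function $G=\lim d^{-n}\log^+|p^n|$ is continuous, is positive exactly on $I(p)$, and satisfies $G\circ p=dG$. The difference $G(z)-\log^+|z|$ is bounded.

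The set $J(p)$ is connected if and only if all critical points have bounded orbits. In that case there is a conformal isomorphism $\Phi:I(p)\to\{|z|>1\}$ with $\Phi(p(z))=\Phi(z)^d$ and $G=\log|\Phi|$.

## 2. Three properties that imply connectedness

In this section $f$ is a transcendental entire function. Call a closed set $\Gamma\subset\mathbb C$ a *separator* if at least two components of $\mathbb C\setminus\Gamma$ meet $J(f)$. Since $J(f)$ is unbounded, a compact set that surrounds a point of $J(f)$ is a separator.

The following criterion is standard; compare [Rem11, Lemma 3.1].

**Lemma 2.1.** *If $X\subset J(f)$ meets every separator, then $X$ is connected.*

*Proof.* Suppose that $X$ is the disjoint union of nonempty relatively closed sets $X_1$ and $X_2$. The continuous function $\operatorname{dist}(z,X_1)-\operatorname{dist}(z,X_2)$ is negative on $X_1$ and positive on $X_2$. Its zero set is therefore a separator that misses $X$. ∎

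We shall prove that a generic $f$ has the following properties.

**(P1)** $BO(f)$ is dense in $\mathbb C$, and $\min_{|z|=r}|f(z)|>r$ for arbitrarily large values of $r$.

**(P2)** If $U$ and $V$ are open sets meeting $J(f)$, then some Fatou component meets both $U$ and $V$.

**(P3)** If $\Gamma$ is a separator and $W$ is an open set meeting $J(f)$, then there are a compact set $C\subset\Gamma$ and $n\ge1$ such that $f^n(C)$ lies in $W$ and surrounds a point of $J(f)$.

**Proposition 2.2.** *If $f$ satisfies (P1)–(P3), then it satisfies conclusions 1–3 of Theorem A.*

*Proof.* **Fatou components.** Let $\Omega$ be a Fatou component. By (P1) it contains a point $z_0\in BO(f)$, and there is $r$ such that $\min_{|z|=r}|f(z)|>r$ and the orbit of $z_0$ lies in $D(0,r)$. The set

$$K=\{z:|f^n(z)|\le r\text{ for all }n\ge0\}$$

is compact and forward invariant, and it misses the circle $|z|=r$. So $K\subset D(0,r')$ for some $r'<r$.

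By equicontinuity, every point of $K\cap F(f)$ is an interior point of $K$. Thus $K\cap\Omega$ is nonempty, open and closed in $\Omega$, and hence $\overline\Omega\subset K$. Since $\operatorname{int}K\subset F(f)$, the domain $\Omega$ is a component of $\operatorname{int}K$. By the maximum principle it is simply connected. We conclude that

$$\Omega\subset BO(f),\quad\text{and }\partial\Omega\text{ is a continuum contained in }BO(f)\cap J(f).\tag{1}$$

In particular, $I(f)$ and $BU(f)$ are subsets of $J(f)$.

**The bounded orbit set.** Let $\Gamma$ be a separator. Choose discs $U$ and $V$ that meet $J(f)$ and lie in different components of $\mathbb C\setminus\Gamma$. By (P2), some Fatou component $\Omega$ meets both discs. It contains neither of them, so $\partial\Omega$ meets both. Being connected, $\partial\Omega$ meets $\Gamma$.

By (1) and Lemma 2.1, $BO(f)\cap J(f)$ is connected. The set $BO(f)$ is the union of this set and the connected sets $\overline\Omega$, each of which meets it. So $BO(f)$ is connected.

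**The escaping set.** Let $\Gamma$ be a separator, and apply (P3) with $W=\mathbb C$. The compact set $f^n(C)$ surrounds a point of $J(f)$, and hence a point of $A(f)$ by (F1). The component of $A(f)$ containing that point is unbounded, so it meets $f^n(C)$. By complete invariance, $A(f)$ meets $C\subset\Gamma$. Lemma 2.1 shows that both $A(f)$ and $I(f)$ are connected.

**The bungee set.** Let $W_1,W_2,\dots$ list the rational discs that meet $J(f)$, each disc occurring infinitely often. Let $\Gamma_0$ be a separator. Applying (P3) repeatedly, we obtain compact sets $C_k\subset\Gamma_{k-1}$ and integers $n_k\ge1$ such that

$$\Gamma_k:=f^{n_k}(C_k)$$

is a compact separator contained in $W_k$. The sets

$$Z_k=\{z\in C_1:f^{n_1+\dots+n_j}(z)\in\Gamma_j\text{ for }1\le j\le k\}$$

are compact and nested. They are nonempty, because each point of $\Gamma_j$ has a preimage under $f^{n_j}$ in $C_j\subset\Gamma_{j-1}$.

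Take $z\in\bigcap_k Z_k\subset\Gamma_0$. Its orbit accumulates at every point of $J(f)$, so it is neither bounded nor escaping. Hence $z\in BU(f)\subset J(f)$, and $z\in T(f)$. Lemma 2.1 shows that both $T(f)$ and $BU(f)$ are connected.

By (F1), the closure of each of $I(f)$, $BO(f)$ and $BU(f)$ contains $J(f)$, so these sets are unbounded. This proves conclusions 1 and 2.

**Conclusion 3.** By (F1), $\overline X=J(f)$, so $X$ is unbounded. Thus $X\cup\{\infty\}$ is connected if $X$ is.

If $X$ is disconnected, then some separator $\Gamma$ misses $X$. Take $C$ and $n$ as in (P3). Since $f^{-1}(X)\subset X$, the set $f^n(C)$ misses $X$. Some bounded component $O$ of its complement meets $J(f)$, and hence meets $X$. Then $O\cap X$ is a nonempty proper subset of $X\cup\{\infty\}$ that is relatively open and closed. ∎

## 3. Polynomials with connected Julia sets are dense

Let $\mathcal P_d$ be the space of polynomials of degree exactly $d\ge2$. For $p\in\mathcal P_d$, let $e(p)$ be the number of escaping critical points, counted with multiplicity. Call $p$ *stable* if $e$ is constant on a neighbourhood of $p$ in $\mathcal P_d$.

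The function $e$ is lower semicontinuous and takes finitely many values. Hence a polynomial that maximises $e$ on an open subset of $\mathcal P_d$ is stable. So stable polynomials are dense in $\mathcal P_d$.

We first show that the bounded critical orbits of a stable polynomial survive perturbation in $\mathcal E$. The argument is the straightening construction of Douady and Hubbard [DH].

**Lemma 3.1.** *Let $p\in\mathcal P_d$ be stable, and let $c$ be a critical point of $p$ with bounded orbit. If $g_n\to p$ in $\mathcal E$ and $g_n'(c)=0$, then $c\in BO(g_n)$ for all large $n$.*

*Proof.* Choose $r>0$ such that $p'(z)\ne0$ and $|p(z)|\ge4|z|$ for $|z|\ge r$. Let $\chi$ be a smooth function equal to $1$ on $\{|z|\le r\}$ and to $0$ on $\{|z|\ge2r\}$. Put

$$h_n=p+\chi\cdot(g_n-p).$$

Then $h_n-p\to0$ in $C^1(\mathbb C)$. So, for large $n$, the map $h_n$ is quasiregular. Its complex dilatation is supported in $Y=\{r\le|z|\le2r\}$ and tends uniformly to $0$. Also $|h_n(z)|\ge3|z|$ for $|z|\ge r$, so every orbit of $h_n$ visits $Y$ at most once.

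Define a Beltrami coefficient $\mu_n$ to be the dilatation of $h_n$ on $Y$, its pullback under $h_n^j$ on $h_n^{-j}(Y)$ for $j\ge1$, and $0$ elsewhere. Then $\mu_n$ is $h_n$-invariant. The pullbacks are taken by holomorphic maps, so $\|\mu_n\|_\infty\to0$.

Let $\phi_n$ be the quasiconformal homeomorphism of $\mathbb C$ with dilatation $\mu_n$ that fixes $0$ and $1$. Both $\phi_n$ and $\phi_n^{-1}$ tend to the identity locally uniformly. The map $p_n=\phi_n\circ h_n\circ\phi_n^{-1}$ is entire and proper of degree $d$. Hence $p_n\in\mathcal P_d$, and $p_n\to p$.

For large $n$, the critical points of $p_n$ near the escaping critical points of $p$ also escape. Their total multiplicity is $e(p)=e(p_n)$, so no other critical point of $p_n$ escapes. The point $\phi_n(c)$ is a critical point of $p_n$ and tends to $c$, so it has bounded orbit under $p_n$.

Thus $c$ has bounded orbit under $h_n$. This orbit must stay in $D(0,r)$, where $h_n=g_n$. ∎

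### Proof of Theorem B

Polynomials of degree at least two are dense in $\mathcal E$, so it suffices to approximate a stable $p\in\mathcal P_d$. Conjugation by a map $z\mapsto\lambda z$, $\lambda\ne0$, is a homeomorphism of $\mathcal E$ that preserves stability and connectedness of Julia sets. We may therefore assume that $p$ is monic.

Let $c_1,\dots,c_k$ be the escaping critical points of $p$. If there are none, then $J(p)$ is connected and we are done. Otherwise we shall compose $p$ with a map that is close to the identity on a large disc and that captures the orbits of the $c_i$.

**Step 1: scales and directions.** Let $G$ be the Green function of $p$. Choose $t>\max_iG(c_i)$ that is not of the form $d^jG(c_i)$ with $j\in\mathbb Z$. Define integers $\ell_i\ge1$ and radii $R_n$ by

$$d^{\ell_i-1}G(c_i)<t<d^{\ell_i}G(c_i),\qquad R_n=\exp(d^nt).$$

By (F3), there is $\delta\in(0,1)$ such that, for all large $n$ and all $i$,

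$$|p^j(c_i)|\le R_n^{1-\delta}\quad(0\le j<n+\ell_i),\qquad |p^{n+\ell_i}(c_i)|\ge R_n^{1+\delta}.\tag{2}$$

From now on, let $n\to\infty$ along a subsequence for which all the limits

$$u_i=\lim_n \frac{p^{n+\ell_i}(c_i)}{|p^{n+\ell_i}(c_i)|}$$

exist. By Dirichlet's theorem on simultaneous approximation, there is an integer $m\ge1$ with $|\arg (u_i^m)|<\pi/3$ for all $i$. Fix this $m$, and put

$$E(z)=\int_0^ze^{-w^m}\,dw,\qquad \gamma=\int_0^\infty e^{-x^m}\,dx,$$
$$\Lambda=\{\gamma\omega:\omega^m=1\},\qquad S=\{z\ne0:|\arg (z^m)|\le\pi/3\}.$$

We have $E(\omega z)=\omega E(z)$ when $\omega^m=1$, and $|e^{-w^m}|\le e^{-|w|^m/2}$ on $S$. Integrating first along the central ray of a sector of $S$ and then along a circular arc gives

$$\operatorname{dist}(E(z),\Lambda)\to0\quad\text{as }z\to\infty\text{ in }S.\tag{3}$$

For $|w|\le1$ we have $|e^{-w^m}-1|\le2|w|$, so $|E(z)-z|\le|z|^2$ for $|z|\le1$. Define

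$$g_n(z)=R_n\,E\bigl(p(z)/R_n\bigr).$$

Then

$$|g_n(z)-p(z)|\le|p(z)|^2/R_n\quad\text{whenever }|p(z)|\le R_n.\tag{4}$$

In particular, $g_n\to p$ in $\mathcal E$.

**Step 2: a trapping region.** Choose $\eta\in(0,\gamma)$ so small that $|\arg (u^{dm})|\le\pi/4$ whenever $\operatorname{dist}(u,\Lambda)\le\eta$. Let

$$B_n=\{R_nu:\operatorname{dist}(u,\Lambda)\le\eta\}.$$

This set is compact. Since $p$ is monic, uniformly for $z=R_nu\in B_n$ we have

$$p(z)/R_n=R_n^{d-1}u^d(1+o(1)).$$

These points lie in $S$ for large $n$ and tend uniformly to infinity. By (3),

$$g_n(B_n)\subset\operatorname{int}B_n\quad\text{for large }n.\tag{5}$$

**Step 3: the escaping critical points are trapped.** We claim that, for all $i$,

$$g_n^{\,n+\ell_i}(c_i)\in\operatorname{int}B_n\quad\text{for large }n.\tag{6}$$

We have $|p'(z)|=O((1+|z|)^{d-1})$, and $1+|p(z)|$ is comparable to $(1+|z|)^d$. So there is a constant $\alpha\ge1$, depending only on $p$, such that

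$$\frac{|p(\zeta)-p(z)|}{1+|p(z)|}\le \alpha\,\frac{|\zeta-z|}{1+|z|}\quad\text{whenever }|\zeta-z|\le1+|z|.\tag{7}$$

Fix $i$, let $n$ be large, and write

$$N=n+\ell_i,\qquad z_j=p^j(c_i),\qquad \zeta_j=g_n^j(c_i),\qquad \varepsilon_j=\frac{|\zeta_j-z_j|}{1+|z_j|}.$$

Suppose that $j+1<N$ and $\varepsilon_j\le1$. By (7) and (2),

$$|p(\zeta_j)|\le(\alpha+1)(1+|z_{j+1}|)\le2(\alpha+1)R_n^{1-\delta}\le R_n.$$

So (4) and (7) give

$$\varepsilon_{j+1}\le \alpha\varepsilon_j+2(\alpha+1)^2R_n^{-\delta}.$$

Now $\varepsilon_0=0$. Also $N\alpha^NR_n^{-\delta}\to0$, because $R_n$ grows doubly exponentially in $n$. For large $n$, induction therefore yields

$$\varepsilon_j\le2(\alpha+1)^2\,j\alpha^jR_n^{-\delta}\le1\qquad(0\le j<N).$$

In particular $\varepsilon_{N-1}\to0$ as $n\to\infty$. By (7), $p(\zeta_{N-1})/z_N\to1$. By (2) and the choice of $m$, the point $p(\zeta_{N-1})/R_n$ tends to infinity within $S$. Since $\zeta_N/R_n=E(p(\zeta_{N-1})/R_n)$, claim (6) follows from (3).

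**Step 4: return to polynomials.** As $M\to\infty$, the polynomials

$$E_M(z)=\int_0^z(1-w^m/M)^M\,dw$$

converge to $E$ locally uniformly. The critical values of $E_M$ are the numbers $\gamma_M\omega$ with $\omega^m=1$, where

$$\gamma_M=\int_0^{M^{1/m}}(1-x^m/M)^M\,dx.$$

By dominated convergence, $\gamma_M\to\gamma$.

For each large $n$, choose $M=M(n)$ so large that $|\gamma_M-\gamma|<\eta$ and the polynomial $q_n=R_nE_M(p/R_n)$ has the following two properties:

* $|q_n-g_n|<1/n$ on $D(0,n)$;
* (5) and (6) hold with $q_n$ in place of $g_n$.

Then $q_n\to p$ in $\mathcal E$, and $B_n\subset BO(q_n)$. Since $q_n'=E_M'(p/R_n)\,p'$, each critical point of $q_n$ is of one of three kinds.

* It is a zero of $E_M'(p/R_n)$. Its image is then some $R_n\gamma_M\omega\in B_n$.
* It is one of the $c_i$. Its orbit then enters $B_n$, by (6).
* It is one of the finitely many critical points of $p$ with bounded $p$-orbit. For large $n$ its $q_n$-orbit is then bounded, by Lemma 3.1.

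So for large $n$ all critical orbits of $q_n$ are bounded, and $J(q_n)$ is connected. ∎

## 4. Prescribing an iterate along a thin strip

**Lemma 4.1.** *Let $q$ be a polynomial of degree $d\ge2$ with connected Julia set. Let $U$ and $V$ be open discs meeting $J(q)$, and let $r>0$. Then there are*

* *an integer $n\ge1$,*
* *a closed rectangle $P\subset\mathbb C$ with $[0,1]\subset\operatorname{int}P$, and*
* *a map $\psi$, holomorphic near $P$, with $\psi(0)\in U$ and $\psi(1)\in V$,*

*such that for every entire function $H$ and every $\varepsilon>0$ the open set*

$$\mathcal N(H,\varepsilon)=\Bigl\{f\in\mathcal E:\ \max_{|z|\le r}|f(z)-q(z)|<\varepsilon,\ \ \max_P|f^n\circ\psi-H|<\varepsilon\Bigr\}$$

*is nonempty.*

*Proof.* Let $G$ and $\Phi$ be as in (F3), and put $\Psi(w)=\Phi^{-1}(e^w)$ for $\operatorname{Re}w>0$. Then $\Psi$ maps the right half-plane onto $I(q)$, and

$$\Psi'(w)\ne0,\qquad q(\Psi(w))=\Psi(dw),\qquad G(\Psi(w))=\operatorname{Re}w.$$

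The discs $U$ and $V$ meet $J(q)=\partial I(q)$, so on each of them $G$ takes all sufficiently small positive values. Hence there are $s>0$ and points $w_0,w_1$ with

$$s<\operatorname{Re}w_0<\operatorname{Re}w_1<2s,\qquad\Psi(w_0)\in U,\qquad\Psi(w_1)\in V.$$

Choose $N\ge1$ so large that the closed Jordan domain $\Delta=\{G\le d^Ns\}$ contains $\overline{D(0,r)}$. Near $[0,1]$ define

$$\psi(\zeta)=\Psi\bigl(w_0+\zeta(w_1-w_0)\bigr),\qquad\theta=q^N\circ\psi.$$

Since $\theta(\zeta)=\Psi\bigl(d^N(w_0+\zeta(w_1-w_0))\bigr)$, the derivative $\theta'$ has no zeros. The map $\theta$ is injective on $[0,1]$, because $G\circ\theta$ is strictly increasing there. Therefore $\theta$ is univalent on some open neighbourhood $O$ of $[0,1]$. Shrink $O$ so that $s<G\circ\psi<2s$ on $O$.

Choose closed rectangles $P$ and $P'$ with $[0,1]\subset\operatorname{int}P$, $P\subset\operatorname{int}P'$ and $P'\subset O$. Since $d\ge2$,

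$$q^j(\psi(P))\subset\operatorname{int}\Delta\quad(0\le j<N),\qquad\theta(P')\cap\Delta=\emptyset.\tag{8}$$

The sets $\Delta$ and $\theta(P')$ are disjoint closed Jordan domains, so their union has connected complement. Given $H$, Runge's theorem provides polynomials $f_k$ such that

$$f_k\to q\ \text{ uniformly on }\Delta,\qquad f_k\to H\circ\theta^{-1}\ \text{ uniformly on }\theta(P').$$

By (8), $f_k^N\circ\psi\to\theta$ uniformly on $P$. As $\theta(P)\subset\operatorname{int}\theta(P')$, it follows that $f_k^{N+1}\circ\psi\to H$ uniformly on $P$. With $n=N+1$, we have $f_k\in\mathcal N(H,\varepsilon)$ for large $k$. ∎

Note that $n$, $P$ and $\psi$ do not depend on $H$ or $\varepsilon$.

## 5. Proof of Theorem A

The polynomials form a countable union of finite-dimensional subspaces of $\mathcal E$, each of which is nowhere dense. So the transcendental functions form a residual set. By Proposition 2.2, it remains to show that each of (P1), (P2) and (P3) holds on a residual set.

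### Property (P1)

For each integer $k\ge1$, the set of $f$ with $\min_{|z|=r}|f(z)|>r$ for some $r>k$ is open. It is dense, since it contains all polynomials of degree at least two. This gives the second half of (P1).

For the first half, it suffices to show that $\{f:z_0\notin BO(f)\}$ is nowhere dense for each $z_0\in\mathbb Q+i\mathbb Q$. Let $\mathcal U$ be an open set containing such a function $f$. Choose $r$ such that $\mathcal U$ contains all entire functions sufficiently close to $f$ on $\overline{D(0,r)}$.

Let $j\ge0$ be minimal such that $b=f^j(z_0)$ satisfies $|b|>r$. Choose $r'\in(r,|b|)$ and a closed disc $B$ centred at $b$ and disjoint from $\overline{D(0,r')}$. By Runge's theorem, we can simultaneously approximate $f$ on $\overline{D(0,r')}$ and the constant $b$ on $B$. This gives $g\in\mathcal U$ with

$$g^j(z_0)\in\operatorname{int}B,\qquad g(B)\subset\operatorname{int}B.$$

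These conditions are open in $g$ and imply $z_0\in BO(g)$, as required.

### Property (P2)

For an open set $U$, let $\mathcal R(U)$ be the set of entire functions with a repelling periodic point in $U$. A repelling cycle persists, and moves only slightly, under perturbations that are uniformly small near the cycle. So $\mathcal R(U)$ is open. By (F1), a transcendental function $f$ lies in $\mathcal R(U)$ if and only if $U$ meets $J(f)$.

Let $\mathcal F(U,V)$ be the set of $f$ for which some Fatou component meets both $U$ and $V$. It suffices to show that, for all rational discs $U$ and $V$, the set

$$(\mathcal R(U)\cap\mathcal R(V))\setminus\mathcal F(U,V)$$

is nowhere dense.

Let $\mathcal U\subset\mathcal R(U)\cap\mathcal R(V)$ be nonempty and open. By Runge's theorem, some member of $\mathcal U$ maps a distant closed disc $B$ into its interior. After shrinking $\mathcal U$, we may assume that all its members do so.

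By Theorem B, $\mathcal U$ contains a polynomial $q$ of degree at least two with connected Julia set, and $J(q)$ meets $U$ and $V$. Choose $r$ such that $\mathcal U$ contains all entire functions sufficiently close to $q$ on $\overline{D(0,r)}$. Apply Lemma 4.1, and let $H$ be the constant function whose value is the centre of $B$.

For small $\varepsilon$, every $f\in\mathcal N(H,\varepsilon)$ lies in $\mathcal U$ and satisfies

$$f^n(\psi([0,1]))\subset\operatorname{int}B\subset F(f).$$

So $\psi([0,1])$ is a connected subset of $F(f)$ that meets $U$ and $V$. Thus the nonempty open set $\mathcal N(H,\varepsilon)$ lies in $\mathcal U\cap\mathcal F(U,V)$, as required.

### Property (P3)

For $L>4$, consider the half-annulus

$$\Sigma_L=\{w:\operatorname{Re}w\ge0,\ 4\le|w|\le L\}.$$

Let $U,V,W$ be open discs. Let $\mathcal T(U,V,W)$ be the set of $f\in\mathcal E$ for which there are $n\ge1$, $L>4$, a closed disc $\overline{D(a,\rho)}\subset W$ and a continuous map $\sigma:\Sigma_L\to\mathbb C$ such that:

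* **(a)** $f^n(\sigma(w))=a+\rho e^{-w}$ for all $w\in\Sigma_L$;
* **(b)** $\sigma(w)\in U$ if $|w|=4$, and $\sigma(w)\in V$ if $|w|=L$;
* **(c)** $D(a,\rho e^{-L})$ contains a repelling periodic point of $f$.

**Lemma 5.1.** *The set $(\mathcal R(U)\cap\mathcal R(V)\cap\mathcal R(W))\setminus\mathcal T(U,V,W)$ is nowhere dense.*

*Proof.* Let $\mathcal U$ be a nonempty open subset of $\mathcal R(U)\cap\mathcal R(V)\cap\mathcal R(W)$. By Theorem B it contains a polynomial $q$ of degree at least two with connected Julia set. Let $a\in W$ be a repelling periodic point of $q$, and choose $\rho>0$ with $\overline{D(a,\rho)}\subset W$.

Choose $r$ so large that $J(q)\subset D(0,r)$ and $\mathcal U$ contains all entire functions sufficiently close to $q$ on $\overline{D(0,r)}$. Let $n$, $P$ and $\psi$ be given by Lemma 4.1.

Choose $h>0$ so small that the rectangle

$$P_0=\{x+iy:0\le x\le1,\ |y|\le h\}$$

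lies in $\operatorname{int}P$, and $\psi$ maps its left side into $U$ and its right side into $V$. Put

$$\kappa=\frac{\pi}{2h},\qquad L=4e^{\kappa},\qquad\tau(\zeta)=4e^{\kappa\zeta},\qquad H(\zeta)=a+\rho e^{-\tau(\zeta)}.$$

Then $\tau$ maps $P_0$ homeomorphically onto $\Sigma_L$. It sends the left side to the arc $|w|=4$ and the right side to the arc $|w|=L$.

The derivative $H'$ has no zeros. By compactness, there is $\beta>0$ such that, for every $\zeta\in P_0$, the closed disc $\overline{D(\zeta,\beta)}$ lies in $P$ and $H$ is injective on it. We may also assume that $\psi$ maps this disc into $U$ when $\zeta$ is on the left side of $P_0$, and into $V$ when $\zeta$ is on the right side.

Now choose $\varepsilon>0$ so small that:

* $\mathcal N(H,\varepsilon)\subset\mathcal U$;
* every $f\in\mathcal N(H,\varepsilon)$ satisfies (c), which is possible because the repelling cycle of $a$ lies in $D(0,r)$;
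* $\varepsilon<\min\{|H(\zeta')-H(\zeta)|:\zeta\in P_0,\ |\zeta'-\zeta|=\beta\}$.

Let $f\in\mathcal N(H,\varepsilon)$ and $\zeta\in P_0$. By Rouché's theorem, the function $f^n\circ\psi-H(\zeta)$ has exactly one zero $v(\zeta)$ in $D(\zeta,\beta)$, and none on the boundary. This zero depends continuously on $\zeta$. The map

$$\sigma=\psi\circ v\circ(\tau|_{P_0})^{-1}$$

then satisfies (a) and (b). So the nonempty open set $\mathcal N(H,\varepsilon)$ lies in $\mathcal U\cap\mathcal T(U,V,W)$. ∎

By Lemma 5.1, there is a residual set of transcendental functions $f$ such that $f\in\mathcal T(U,V,W)$ for all rational discs $U,V,W$ meeting $J(f)$. We show that each such $f$ satisfies (P3).

Let $\Gamma$ be a separator, and let $W$ be an open set meeting $J(f)$. We may assume that $W$ is a rational disc. Choose rational discs $U$ and $V$ that meet $J(f)$ and lie in different components of $\mathbb C\setminus\Gamma$. Take $n,L,a,\rho,\sigma$ as in the definition of $\mathcal T(U,V,W)$, and put

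$$C=\Gamma\cap\sigma(\Sigma_L).$$

This set is compact. By (a), $f^n(C)$ lies in the closed annulus

$$Q=\{z:\rho e^{-L}\le|z-a|\le\rho\}\subset W.$$

We claim that $f^n(C)$ meets every path $\lambda$ in $Q$ that runs from the outer boundary circle to the inner one.

Lift $\lambda$ under the covering map $w\mapsto a+\rho e^{-w}$, starting at a point $iy$ with $|y|\le\pi$. The lift lies in the closed right half-plane. It starts at a point with $|w|<4$ and ends at a point with $\operatorname{Re}w=L$. It therefore contains a subpath $\tilde\lambda$ in $\Sigma_L$ from $|w|=4$ to $|w|=L$.

By (b), the path $\sigma\circ\tilde\lambda$ joins $U$ to $V$. So it meets $\Gamma$, necessarily at a point of $C$. By (a), the image of this point under $f^n$ lies on $\lambda$. This proves the claim.

It follows that $f^n(C)$ surrounds every point of $D(a,\rho e^{-L})$. By (c), this disc meets $J(f)$. So (P3) holds, and the proof of Theorem A is complete. ∎

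## 6. A remaining question

Sixsmith's example is explicit and has only two singular values. The functions in Theorem A are not explicit, and their sets of singular values are unbounded. Indeed, a transcendental entire function with a bounded set of singular values is bounded on some curve to infinity [EL92], which is incompatible with (P1). I do not know whether $I(f)$, $BO(f)$ and $BU(f)$ can all be connected when the set of singular values of $f$ is finite, or merely bounded.
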